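\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\A{\mathbf A}
\def\V{\mathcal V}
\def\L{\mathcal L}
\def\wt{\widetilde}
\def\al{\alpha}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\title[Dimension-free multilinear variational inequalities]{Dimension-Free Variational Inequalities for Multilinear Averaging Operators over Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a convex body in $(\R^d)^m$ and let
$$\A_t^G(f_1,\dots,f_m)(x)=\frac1{|G|}\int_G\prod_{j=1}^mf_j(x+ty_j)\,dy .$$
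We prove maximal and $q$-variation inequalities for these averages with constants independent of $d$. The body enters only through a nondegeneracy parameter, which equals $1$ whenever $G$ is symmetric in each variable. For $m=2$ the variation maps $L^{p_1}\times L^{p_2}$ to $L^p$, $1/p=1/p_1+1/p_2$, if $2\le p_1,p_2<\infty$, $p>1$ and $q>\max(2,p_1/2,p_2/2)$. Thus the target exponent passes the threshold $3/2$ in the linear theorem of Bourgain and Carbery. For dyadic radii we obtain all $m$, all $q>2$ and all $p\ge1$, including $p=1$. Examples show that the parameter cannot be omitted, and that dimension-free bounds fail for $p$ near $1/2$. The results extend to ergodic averages of $m$ actions of $\R^d$ that need not commute.
\end{abstract}

\maketitle

\section{Introduction}

For $1\le q<\infty$ and a family of complex numbers $(a_t)_{t\in I}$, $I\subset\R$, put
$$V_q(a_t:t\in I)=\sup_{\substack{t_0<\dots<t_n\\ t_i\in I}}\Big(\sum_i|a_{t_{i+1}}-a_{t_i}|^q\Big)^{1/q},\qquad
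\|a_t\|_{\V_q(I)}=\sup_{t\in I}|a_t|+V_q(a_t:t\in I).$$
An $L^p$ bound for this norm contains a maximal inequality, forces almost everywhere convergence, and limits the number of fluctuations of a given size. Such bounds go back to L\'epingle \cite{L} for martingales and to Bourgain \cite{B89} for ergodic averages. We refer to \cite{JSW} for the general theory.

For averages over a symmetric convex body, a central question is whether the constants can be taken independent of the dimension. Stein \cite{S82} proved this for the maximal function over Euclidean balls and all $p>1$. For arbitrary symmetric bodies, Bourgain \cite{B1} proved it for $p\ge2$, and Bourgain \cite{B2} and Carbery \cite{C} reached $p>3/2$. The whole range $p>1$ was obtained for $\ell^r$ balls in \cite{Mu} and for cubes in \cite{B14}. See the survey \cite{DGM}, and \cite{U} for recent work on unconditional bodies. Bourgain, Mirek, Stein and Wr\'obel \cite{BMSW} proved dimension-free $q$-variation inequalities, $q>2$, for $3/2<p<4$, and for $1<p<\infty$ when the radii are dyadic. The corresponding jump inequalities are in \cite{MSZ}.

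This article develops a multilinear version of that theory. Let $G\subset(\R^d)^m$ be a convex body, that is, a nonempty bounded open convex set. For $f=(f_1,\dots,f_m)$ set
$$\A_t^G(f)(x)=\frac1{|G|}\int_G\prod_{j=1}^mf_j(x+ty_j)\,dy,\qquad x\in\R^d,\ t>0 .$$
Ding, Hong and Wu \cite{DHW} proved the variational inequality for $m=2$, $q>2$ and all H\"older exponents with $p_1,p_2>1$ and $p<\infty$; see also \cite{Liu}. Their proof compares $\A_t^G$ with dyadic martingales and uses Calder\'on--Zygmund decompositions, so its constant depends on $d$ and on the shape of $G$. The singular averages that arise when $G$ collapses to a segment were studied in \cite{DOP,BD}.

Some protection against such a collapse is necessary in high dimensions. Let $Y=(Y_1,\dots,Y_m)$ be uniformly distributed in $G$, write $Y^{(j)}=(Y_i)_{i\ne j}$, and define $\kappa(G)\in(0,1]$ by
\begin{equation}\label{kappa}
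\kappa(G)^2=\min_{1\le j\le m}\ \inf_{\theta\in\R^d\setminus\{0\}}\frac{\E\,\Var(\theta\cdot Y_j\mid Y^{(j)})}{\E(\theta\cdot Y_j)^2}.
\end{equation}
So $\kappa(G)$ is small only if a linear functional of one variable is almost determined by the other variables. If $G$ is \emph{symmetric in each variable}, meaning that it is invariant under each map $y_j\mapsto-y_j$, then the conditional means vanish and $\kappa(G)=1$.

Our main result is the following.

\begin{thm}\label{main}
Let $m\ge2$, $0<\kappa\le1$, $1<p_1,\dots,p_m<\infty$ and $1/p=\sum_j1/p_j$. The following estimates hold for every $d$ and every convex body $G\subset(\R^d)^m$ with $\kappa(G)\ge\kappa$. The constants $C$ depend only on $m$, $\kappa$ and the exponents.
\begin{enumerate}
\item[\rm(i)] Suppose that
\begin{equation}\label{range}
p_j\ge2\quad\text{and}\quad\frac3p<2+\frac2{p_j}\qquad\text{for every }j,
\end{equation}
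and let $q>\max(2,p_1/2,\dots,p_m/2)$. Then
$$\big\|\,\|\A_t^G(f)\|_{\V_q((0,\infty))}\big\|_p\le C\prod_j\|f_j\|_{p_j}.$$
\item[\rm(ii)] If $p\ge1$ and $q>2$, then
$$\big\|\,\|\A_{2^k}^G(f)\|_{\V_q(k\in\Z)}\big\|_p\le C\prod_j\|f_j\|_{p_j}.$$
\item[\rm(iii)] If $p>1$ and every $p_j>2$, then
$$\big\|\sup_{t>0}|\A_t^G(f)|\big\|_p\le C\prod_j\|f_j\|_{p_j}.$$
\end{enumerate}
\end{thm}

We prove this in the following more general form.

\begin{thm}\label{erg}
Let $T_1,\dots,T_m$ be jointly measurable measure preserving actions of $\R^d$ on a $\sigma$-finite standard measure space $(X,\nu)$. They need not commute. Then Theorem \ref{main} holds on $X$, with constants independent of the actions, for the averages
$$\frac1{|G|}\int_G\prod_{j=1}^mf_j(T_j^{ty_j}x)\,dy .$$
\end{thm}

\begin{rem}
(i) For $m=2$, condition \eqref{range} says exactly that $p_1,p_2\ge2$ and $p>1$. In particular, for all bodies symmetric in each variable we obtain a bound $L^r\times L^r\to L^{r/2}$ for $2<r<4$ and $q>2$, with a constant depending on $r$ and $q$ alone.

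(ii) H\"older's inequality bounds the multilinear maximal function on $L^p$ in terms of linear maximal functions on the same $L^p$. With the theorem of Bourgain and Carbery this argument stops at $p=3/2$. It gives no information on the variation, and it cannot give the endpoint $p=1$ in part (ii), since linear maximal functions are unbounded on $L^1$.

(iii) Two restrictions are unavoidable. Without a lower bound for $\kappa(G)$, the constant in part (i) grows at least like $d^{1/q}$. For $p_1=p_2$ close to $1$, the constant can grow exponentially in $d$ even if $\kappa(G)=1$. Hence the full range of \cite{DHW} has no dimension-free version. Both examples are in Section \ref{S5}.

(iv) We do not determine the optimal range. Part (i) does not reach $p=1$, it does not treat $p_j<2$, and it gives every $q>2$ only if all $p_j\le4$. The last restriction has the same source as the restriction $p<4$ in \cite{BMSW}.
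\end{rem}

The main new ingredient is a conditional form of Bourgain's Fourier estimate \cite{B1}. Freezing all variables except $y_j$ leaves a linear average over a section of $G$. The sections have different shapes and need not be centered, so no single normalization suits all of them. Nevertheless their Fourier transforms decay in mean square like $|\xi|^{-1+\varepsilon}$, which is almost the rate for one isotropic body. This follows from a quadratic bound for the probability that a chord of a convex set is short.

We then expand $\A_t^G$ into products of linear averages and central moments. A central moment has cancellation in every argument, which allows us to sum over scales in a fixed Lebesgue space. Within one scale, the conditional estimate is applied to the function of highest frequency. For the other functions we need only integrability in $t$ to a finite power, and not a maximal inequality. This is why $p$ can approach $1$.

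Several devices are borrowed. The comparison with the Poisson semigroup and the use of fractional smoothness in $t$ come from \cite{B1,B2,C}. The bootstrap in Section \ref{S3} follows \cite{NSW,DR,C}, and the separation of long and short variations follows \cite{JSW,BMSW}. Slicing was used for the bilinear spherical maximal function by Jeong and Lee \cite{JL}.

Section \ref{S2} contains the geometric estimate and its first consequences. Long and short variations are treated in Sections \ref{S3} and \ref{S4}. Section \ref{S5} completes the proofs and gives the counterexamples. Section \ref{S6} records stronger bounds for the covariance, and Section \ref{S7} contains applications.

\section{Preliminaries and some lemmas}\label{S2}

We work in the setting of Theorem \ref{erg}. Theorem \ref{main} is the case $T_j^yx=x+y$. The body $G$ carries its uniform probability measure. Implicit constants may depend on $m$, $\kappa$ and the exponents and auxiliary parameters in use. They never depend on $d$ or on the actions, and they depend on $G$ only through $\kappa$.

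For invertible linear maps $L_j$, replacing $Y_j$ by $L_jY_j$ and $T_j^y$ by $T_j^{L_j^{-1}y}$ changes neither the averages nor $\kappa(G)$. We may therefore assume that
\begin{equation}\label{norm}
\E(\theta\cdot Y_j)^2=|\theta|^2,\qquad \theta\in\R^d,\ 1\le j\le m.
\end{equation}
Likewise, replacing $T_j^y$ by $T_j^{2^ky}$ reduces an estimate at scale $2^k$ to one at scale $1$.

By the spectral theorem, for each $j$ and $F\in L^2(X)$ there is a positive measure $\sigma_F$ on $\R^d$ of mass $\|F\|_2^2$ such that
\begin{equation}\label{spec}
\Big\|\int F\circ T_j^y\,d\omega(y)\Big\|_2^2=\int\Big|\int e^{i\xi\cdot y}\,d\omega(y)\Big|^2d\sigma_F(\xi)
\end{equation}
for every finite complex measure $\omega$.

\subsection{Sections of a convex body}

We use three classical facts. Marginals of log-concave functions are log-concave \cite{P}. If a real random variable $u$ has a log-concave density with supremum $M$, then $\Var u\le CM^{-2}$ \cite{F}. For such a variable, $\E|u|^n\le C_n(\E u^2)^{n/2}$ for every $n$ \cite{Bo}.

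\begin{lem}\label{chord}
Let $|\theta|=1$, $u=\theta\cdot Y_j$ and $Z=Y^{(j)}$. On an enlarged probability space there is a real random variable $W$ such that, given $(Z,W)$, the variable $u$ is uniformly distributed on an interval whose length $\ell$ satisfies
$$\mathbb P(\ell\le s)\le C(s/\kappa)^2,\qquad s>0 .$$
Here $C$ is an absolute constant.
\end{lem}

\begin{proof}
The density $\varrho(u,z)$ of $(u,Z)$ is log-concave. Put $W=W_0-\log\varrho(u,Z)$, where $W_0$ is an independent standard exponential variable. Then $(u,Z,W)$ has density $e^{-w}$ on the convex set
$$\Omega=\{(u,z,w):\varrho(u,z)>e^{-w}\}.$$
Given $(Z,W)=(z,w)$, the variable $u$ is uniform on a chord of $\Omega$. Its length $\ell(z,w)$ is a concave function on the projection $\Omega'$ of $\Omega$. If $d\beta=e^{-w}\,dz\,dw$ on $\Omega'$, then the law of $(Z,W)$ is $\ell\,d\beta$.

Let $M(z)$ be the supremum of the conditional density of $u$ given $Z=z$. Integration in $w$ gives $\E(\ell^{-1}\mid Z)=M(Z)$. By Jensen's inequality,
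$$\E(\ell^2\mid Z)\ge M(Z)^{-2}\ge c\Var(u\mid Z).$$
Hence $\E\ell^2\ge c\kappa^2$, by \eqref{kappa} and \eqref{norm}.

Now consider $\Phi(s)=\beta(\ell>s)$ for $s>0$. This function is nonincreasing. It is also log-concave, because the set $\{(z,w,s):\ell(z,w)>s\}$ is convex. Moreover
$$\int_0^\infty\Phi(s)\,ds=\int\ell\,d\beta=1,\qquad 3\int_0^\infty s^2\Phi(s)\,ds=\int\ell^3\,d\beta=\E\ell^2 .$$
Let $\Phi_0=\Phi(0+)$, which is finite by log-concavity. At $s_0=e/\Phi_0$ we have $\Phi(s_0)\le1/s_0=\Phi_0/e$. Therefore $\Phi(s)\le\Phi_0e^{-s/s_0}$ for $s\ge s_0$, which gives $\E\ell^2\le C\Phi_0^{-2}$. It follows that $\Phi_0\le C/\kappa$.

At $s_1=1/(2\Phi_0)$ we have $\Phi(s_1)>\Phi_0/e$, since otherwise the same reasoning would give $\int\Phi\le(1+e^{-1})\Phi_0s_1<1$. Thus $\Phi(s)\ge\Phi_0e^{-s/s_1}$ for $s\le s_1$, and so $\Phi_0-\Phi(s)\le2\Phi_0^2s$ for all $s>0$. Consequently
$$\mathbb P(\ell\le s)=\int_{\{0<\ell\le s\}}\ell\,d\beta\le s(\Phi_0-\Phi(s))\le2\Phi_0^2s^2 ,$$
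and the lemma follows.
\end{proof}

\begin{lem}\label{fourier}
Let $\mu_z(\xi)=\E(e^{i\xi\cdot Y_j}\mid Y^{(j)}=z)$ and $\mu(\xi)=\E e^{i\xi\cdot Y_j}$. For $0<\varepsilon<1$ and $\xi\ne0$,
$$\big(\E|\mu_{Y^{(j)}}(\xi)-1|^2\big)^{1/2}\le|\xi|,\qquad
\big(\E|\mu_{Y^{(j)}}(\xi)|^2\big)^{1/2}\lesssim|\xi|^{-1+\varepsilon},\qquad
|\xi\cdot\nabla\mu(\xi)|\lesssim1 .$$
\end{lem}

\begin{proof}
The first estimate follows from \eqref{norm}. For the others write $\xi=\lambda\theta$ with $\lambda=|\xi|$, and let $b$ be the midpoint of the interval in Lemma \ref{chord}. Then
$$\varphi(\lambda):=\E(e^{i\lambda u}\mid Z,W)=e^{i\lambda b}\,\frac{\sin(\lambda\ell/2)}{\lambda\ell/2}.$$
Hence $|\varphi(\lambda)|\le(2/(\lambda\ell))^{1-\varepsilon}$ and $|\lambda\varphi'(\lambda)|\le2|b|/\ell+2$. Lemma \ref{chord} gives $\E\ell^{-r}\lesssim1$ for $0<r<2$. Since $\mu_Z(\xi)=\E(\varphi(\lambda)\mid Z)$, the second estimate follows by Jensen's inequality. Finally $\E|b|^3\le\E|u|^3\lesssim1$, so H\"older's inequality gives $\E(|b|/\ell)\lesssim1$. This proves the third estimate.
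\end{proof}

\subsection{The decomposition}

Let $P_{j,s}$, $s>0$, be the operator obtained by integrating the action $T_j$ against the Poisson kernel with Fourier transform $e^{-s|\xi|}$. This is a symmetric diffusion semigroup. Put $P_j^*F=\sup_{s>0}P_{j,s}|F|$ and
$$Q_{j,n}=P_{j,2^{n-1}}(I-P_{j,2^n}),\qquad \wt Q_{j,n}=Q_{j,n}(2I+P_{j,2^n}),\qquad n\in\Z .$$

\begin{lem}\label{semi}
For $1<s<\infty$ and $q>2$,
$$\|P_j^*F\|_s+\Big\|\Big(\sum_n|Q_{j,n}F|^2\Big)^{1/2}\Big\|_s+\big\|V_q(P_{j,2^k}F:k\in\Z)\big\|_s\le C_{s,q}\|F\|_s .$$
\end{lem}

The first two bounds follow from Stein's maximal theorem and $g$-function inequality for symmetric diffusion semigroups \cite{S70}. For the second one, note that
$$|Q_{j,n}F|^2\le\log3\int_{2^{n-1}}^{3\cdot2^{n-1}}r|\partial_rP_{j,r}F|^2\,dr .$$
The third bound is the variational inequality for such semigroups \cite{JR,LX}. The constants are the same for all symmetric diffusion semigroups.

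We have $\wt Q_{j,n}Q_{j,n}=(I-P_{j,2^{n+1}})^2-(I-P_{j,2^n})^2$. By telescoping, \eqref{spec} and interpolation,
\begin{equation}\label{LP}
F=\Pi_jF+\sum_{n\in\Z}\wt Q_{j,n}Q_{j,n}F\quad\text{in }L^s,\qquad1<s<\infty,
\end{equation}
where $\Pi_jF=\lim_{r\to\infty}P_{j,r}F$ is $T_j$-invariant.

For $S\subset\{1,\dots,m\}$ and $f=(f_j)_{j\in S}$ define
$$A_{S,t}(f)(x)=\E\prod_{j\in S}f_j(T_j^{tY_j}x),\qquad
C_{S,t}(f)(x)=\E\prod_{j\in S}\big(f_j(T_j^{tY_j}x)-A_{j,t}f_j(x)\big),$$
where $A_{j,t}=A_{\{j\},t}$ and empty products equal $1$. For almost every $x$ the functions $y\mapsto f_j(T_j^yx)$ are locally integrable, so these expressions are continuous in $t$. Expanding the product gives
\begin{equation}\label{expand}
A_{S,t}(f)=\sum_{S'\subset S,\ |S'|\ne1}C_{S',t}(f)\prod_{j\in S\setminus S'}A_{j,t}f_j .
\end{equation}

Whenever a nonempty set $S$ is under discussion, we take $1<p_j<\infty$ for $j\in S$ and write
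$$\al_j=1/p_j,\qquad \al=1/p=\sum_{j\in S}\al_j .$$
We always assume $p\ge1$. Let $J=[1/2,4]$. For $k\in\Z$ and $t\in J$ set
$$\L_{S,k,t}(f)=\begin{cases}C_{S,2^kt}(f),&|S|\ge2,\\ A_{j,2^kt}f_j-P_{j,2^k}f_j,&S=\{j\}.\end{cases}$$
For $a=(a_j)\in\Z^S$ put $|a|=\max_j|a_j|$ and
$$\L^a_{S,k,t}(F)=\L_{S,k,t}\big((\wt Q_{j,k-a_j}F_j)_{j\in S}\big),\qquad Q_{k-a}f=(Q_{j,k-a_j}f_j)_{j\in S}.$$
The operator $\L_{S,k,t}$ vanishes if some $f_j$ is $T_j$-invariant. Therefore \eqref{LP} gives
\begin{equation}\label{dec}
\L_{S,k,t}(f)=\sum_{a\in\Z^S}\L^a_{S,k,t}(Q_{k-a}f)\quad\text{in }L^p .
\end{equation}
A subsequence of the partial sums converges almost everywhere for all $k$ and all rational $t$. So the triangle inequality may be applied to \eqref{dec} in each of the norms used below.

\subsection{Estimates at one scale}

Write $\gamma(s)=2\min(1/s,1-1/s)$, and let
$$B_{j,t}F(x)=\E\big(F(T_j^{tY_j}x)\mid Y^{(j)}\big),$$
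which we regard as a function on $X\times G$.

\begin{lem}\label{decay}
Let $1<s<\infty$, $0<\sigma<\gamma(s)$, $n\in\Z$ and $t\in J$. Then
\begin{equation}\label{d1}
\|(B_{j,t}-P_{j,1})\wt Q_{j,-n}F\|_{L^s(X\times G)}\lesssim2^{-\sigma|n|}\|F\|_s .
\end{equation}
The same holds with $A_{j,t}-P_{j,1}$ or $B_{j,t}-A_{j,t}$ in place of $B_{j,t}-P_{j,1}$. Moreover, for some $c>0$ depending only on the exponents,
\begin{equation}\label{d2}
\|\L^a_{S,k,t}(F)\|_p\lesssim2^{-c|a|}\prod_{j\in S}\|F_j\|_{p_j}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{fourier},
$$\big(\E|\mu_{Y^{(j)}}(t\xi)-e^{-|\xi|}|^2\big)^{1/2}\lesssim\min(|\xi|,|\xi|^{-1})^{1-\varepsilon}.$$
The symbol of $\wt Q_{j,-n}$ is at most $3ve^{-v/2}$, where $v=2^{-n}|\xi|$. The product of these two bounds is $O(2^{-(1-\varepsilon)|n|})$. Integrating \eqref{spec} over $G$ proves \eqref{d1} for $s=2$. Interpolation with the trivial bounds for $s=1$ and $s=\infty$ gives the general case. The two variants follow because $A_{j,t}=\E B_{j,t}$. This also proves \eqref{d2} when $|S|=1$.

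If $|S|\ge2$ and $j\in S$, conditioning on $Y^{(j)}$ gives
\begin{equation}\label{cond}
C_{S,t}(g)=\E\Big[(B_{j,t}-A_{j,t})g_j\prod_{i\in S\setminus\{j\}}\big(g_i\circ T_i^{tY_i}-A_{i,t}g_i\big)\Big].
\end{equation}
Take $k=0$, choose $j$ with $|a_j|=|a|$, and apply H\"older's inequality on $X\times G$. This proves \eqref{d2}.
\end{proof}

The next lemma will replace the linear maximal inequality.

\begin{lem}\label{mixed}
If $1<s<\infty$, $1\le v<\infty$ and $1/v>3/s-2$, then
$$\big\|\,\|A_{j,t}F\|_{L^v(J,dt)}\big\|_s\lesssim\|F\|_s .$$
\end{lem}

\begin{proof}
The last estimate in Lemma \ref{fourier}, together with interpolation, gives
$$\|A_{j,t}F-A_{j,t'}F\|_s\lesssim|t-t'|^{\gamma(s)}\|F\|_s,\qquad t,t'\in J.$$
The hypothesis allows us to choose $\sigma$ with $\max(0,1/s-1/v)<\sigma<\gamma(s)$. By Fubini's theorem,
$$\int_X\Big(\int_J|A_{j,t}F|^s\,dt+\int_J\int_J\frac{|A_{j,t}F-A_{j,t'}F|^s}{|t-t'|^{1+\sigma s}}\,dt\,dt'\Big)d\nu\lesssim\|F\|_s^s .$$
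Now apply the Sobolev embedding $W^{\sigma,s}(J)\subset L^v(J)$ at each point of $X$.
\end{proof}

Fix $\chi\in C_c^\infty((1/2,4))$ with $0\le\chi\le1$ and $\chi=1$ on $[1,2]$. Functions supported in $J$ will be extended $2\pi$-periodically, and $\widehat H(n)$ will denote the Fourier coefficients of $H$.

\begin{lem}\label{freq}
Let $2\le s<\infty$, $b,n\in\Z$ and $R\ge\max(1,2^b)$. For every $M\ge1$,
$$\Big\|\int\chi(t)e^{-int}\,(\wt Q_{j,-b}F)\circ T_j^{tY_j}\,dt\Big\|_{L^s(X\times G)}\lesssim(1+|n|/R)^{-M}\|F\|_s .$$
\end{lem}

\begin{proof}
Integration by parts and the moment inequality for $\xi\cdot Y_j$ give
$$\Big(\E\Big|\int\chi(t)e^{-int}e^{it\xi\cdot Y_j}\,dt\Big|^2\Big)^{1/2}\lesssim\min\Big(1,\frac{1+|\xi|}{1+|n|}\Big)^M .$$
The symbol of $\wt Q_{j,-b}$ is $O(e^{-|\xi|/(2R)})$, so \eqref{spec} proves the case $s=2$. Since $M$ is arbitrary, interpolation with the trivial $L^\infty$ bound finishes the proof.
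\end{proof}

We use two elementary properties of the variation norm. First, $\|gh\|_{\V_q}\le\|g\|_{\V_q}\|h\|_{\V_q}$. Second, if $I$ is a union of consecutive intervals $I_k$, then
\begin{equation}\label{blocks}
\|h\|_{\V_q(I)}\lesssim\Big(\sum_k\|h\|_{\V_q(I_k)}^q\Big)^{1/q}.
\end{equation}
Indeed, an increment with endpoints in two different intervals is bounded by the sum of the two suprema, and each interval is used in this way at most twice.

\begin{lem}\label{bern}
Let $H$ be continuous and $2\pi$-periodic, $1\le r<\infty$ and $N\in\mathbb N$. Then
$$\|H\|_{\V_r([0,2\pi])}\lesssim N^{1/r}\|H\|_{L^r}+\sum_{|n|>N}|n|\,|\widehat H(n)| .$$
\end{lem}

\begin{proof}
Let $H_N$ be the de la Vall\'ee Poussin mean of degree at most $2N$ that reproduces the frequencies $|n|\le N$. The sum controls $\|H-H_N\|_{\V_1}$. Also $\|H_N\|_r\le3\|H\|_r$, and Bernstein's inequality gives $\|H_N'\|_r\le6N\|H\|_r$. On an interval $I$ of length $2\pi/N$,
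$$\|H_N\|_{\V_r(I)}\lesssim N^{1/r}\|H_N\|_{L^r(I)}+N^{1/r-1}\|H_N'\|_{L^r(I)} .$$
Now apply \eqref{blocks}.
\end{proof}

\section{Long variation estimates}\label{S3}

In this section $t=1$, and we drop this index from $\L$.

\begin{prop}\label{long}
Let $S\ne\varnothing$, $p\ge1$ and $\vartheta=\min(1,\min_{j\in S}p_j/2)$. Then
\begin{equation}\label{lmax}
\big\|\sup_k|A_{S,2^k}(f)|\big\|_p\lesssim\prod_{j\in S}\|f_j\|_{p_j},
\end{equation}
and, for some $c>0$,
\begin{equation}\label{lpiece}
\big\|\big(\L^a_{S,k}(Q_{k-a}f)\big)_k\big\|_{L^p(\ell^{p/\vartheta})}\lesssim2^{-c|a|}\prod_{j\in S}\|f_j\|_{p_j}.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $|S|$. Restrict $k$ to a finite set, and let $K<\infty$ be the best constant in \eqref{lmax} for this set. Consider the following multilinear map on sequences:
$$\mathcal T_a:\big((F_{j,k})_k\big)_{j\in S}\longmapsto\big(\L^a_{S,k}((F_{j,k})_{j\in S})\big)_k .$$
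By \eqref{d2} and H\"older's inequality in $k$, it maps $\prod_jL^{p_j}(\ell^{p_j})$ to $L^p(\ell^p)$ with norm $O(2^{-c|a|})$.

It also maps $\prod_jL^{p_j}(\ell^\infty)$ to $L^p(\ell^\infty)$ with norm $O(1+K)$. To see this, note that
$$|\wt Q_{j,k-a_j}F_{j,k}|\le h_j:=6P_j^*\big(\sup_l|F_{j,l}|\big).$$
If $S=\{j\}$, the $k$th output is at most $A_{j,2^k}h_j+P_j^*h_j$. If $|S|\ge2$, it is at most
$$\sum_{S'\subset S}A_{S',2^k}(h)\prod_{j\in S\setminus S'}A_{j,2^k}h_j .$$
The term $S'=S$ is controlled by $K$, and the other terms by the induction hypothesis. Lemma \ref{semi} bounds the norms of the $h_j$.

Multilinear complex interpolation now gives
$$\big\|\mathcal T_a:\textstyle\prod_jL^{p_j}(\ell^{p_j/\vartheta})\to L^p(\ell^{p/\vartheta})\big\|\lesssim2^{-c\vartheta|a|}(1+K)^{1-\vartheta}.$$
Since $p_j/\vartheta\ge2$, Lemma \ref{semi} allows the choice $F_{j,k}=Q_{j,k-a_j}f_j$. This proves \eqref{lpiece} with an extra factor $(1+K)^{1-\vartheta}$.

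Sum over $a$ by means of \eqref{dec}. The maximal function of $A_{S,2^k}(f)-\L_{S,k}(f)$ is bounded by Lemma \ref{semi} if $|S|=1$, and by \eqref{expand} and the induction hypothesis if $|S|\ge2$. Hence $K\lesssim1+(1+K)^{1-\vartheta}$. As $\vartheta>0$, this yields $K\lesssim1$. Monotone convergence removes the restriction on $k$.
\end{proof}

The adjoint of $A_{j,2^kt}$ is the average of radius $2^k$ for the action $y\mapsto T_j^{-ty}$. By \eqref{lmax}, Lemma \ref{semi} and duality,
\begin{equation}\label{vv}
\Big\|\sum_kA_{j,2^kt}h_k\Big\|_s+\Big\|\sum_kP_{j,r_k}h_k\Big\|_s\lesssim\Big\|\sum_kh_k\Big\|_s,\qquad h_k\ge0,\ 1\le s<\infty,
\end{equation}
uniformly in $t>0$ and $r_k>0$. By Jensen's inequality, the families $(A_{j,2^kt})_k$ and $(P_{j,r_k})_k$ are then bounded on $L^s(\ell^2)$ for $2\le s<\infty$. So is $(\wt Q_{j,k-n})_k$, uniformly in $n$. In particular
\begin{equation}\label{vv2}
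\big\|(\L^a_{\{j\},k,t}F_k)_k\big\|_{L^s(\ell^2)}\lesssim\|(F_k)_k\|_{L^s(\ell^2)},\qquad2\le s<\infty,
\end{equation}
uniformly in $a$ and $t\in J$.

\begin{prop}\label{longq}
If $S\ne\varnothing$, $p\ge1$ and $q>2$, then
$$\big\|(\L_{S,k}(f))_k\big\|_{L^p(\ell^q)}\lesssim\prod_{j\in S}\|f_j\|_{p_j}.$$
\end{prop}

\begin{proof}
If $p\le2$, then $p/\vartheta\le2$, and it suffices to sum \eqref{lpiece} over $a$.

Let $p>2$. We claim that, uniformly in $a$,
\begin{equation}\label{l2}
\big\|\big(\L^a_{S,k}(Q_{k-a}f)\big)_k\big\|_{L^p(\ell^2)}\lesssim\prod_{j\in S}\|f_j\|_{p_j}.
\end{equation}
For $|S|=1$ this follows from \eqref{vv2} and Lemma \ref{semi}. For $|S|\ge2$ put $g_{j,k}=\wt Q_{j,k-a_j}Q_{j,k-a_j}f_j$ and $v_j=2p_j/p\ge2$. H\"older's inequality on $G$, and then in $k$, gives
$$\sum_k|C_{S,2^k}((g_{j,k})_j)|^2\lesssim\prod_{j\in S}\Big(\sum_kA_{j,2^k}|g_{j,k}|^{v_j}\Big)^{p/p_j}.$$
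By \eqref{vv} with $s=p/2$, the $L^{p/2}$ norm of the right side is at most a constant times
$$\prod_j\|(g_{j,k})_k\|^2_{L^{p_j}(\ell^{v_j})}\le\prod_j\|(g_{j,k})_k\|^2_{L^{p_j}(\ell^2)}\lesssim\prod_j\|f_j\|_{p_j}^2 .$$
This proves \eqref{l2}. Since $\|\cdot\|_{\ell^q}\le\|\cdot\|_{\ell^2}^{2/q}\|\cdot\|_{\ell^\infty}^{1-2/q}$, the estimates \eqref{lpiece} and \eqref{l2} give geometric decay in $|a|$ for the $L^p(\ell^q)$ norm. Summing over $a$ finishes the proof.
\end{proof}

\section{Short variation estimates}\label{S4}

We prove the following estimate, first for $|S|=1$ and then for $|S|\ge2$:
\begin{equation}\label{short}
\Big\|\Big(\sum_{k\in\Z}\|\L_{S,k,t}(f)\|^q_{\V_q(t\in[1,2])}\Big)^{1/q}\Big\|_p\lesssim\prod_{j\in S}\|f_j\|_{p_j}.
\end{equation}

\subsection{The linear terms}

The next proposition is close to the results of \cite{BMSW,MSZ}. We give a proof because the law of $Y_j$ need be neither uniform nor symmetric.

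\begin{prop}\label{lin}
Estimate \eqref{short} holds if $S=\{j\}$, $2\le p<\infty$ and $q>\max(2,p/2)$.
\end{prop}

\begin{proof}
Let $r=\min(p,q)$, so that $2\le r\le p$ and $1/r<2/p$. Choose $\sigma,\delta>0$ with $(1+\delta)/r<\sigma<2/p$. Fix $a\in\Z$ and put
$$H_k(t)=\chi(t)\,\L^a_{S,k,t}(Q_{k-a}f).$$

By Lemma \ref{decay}, the operator in \eqref{vv2} has norm $O(2^{-(1-\varepsilon)|a|})$ when $s=2$. We interpolate this with \eqref{vv2} for a large $s$. Using Lemma \ref{semi} and Minkowski's inequality, we get
$$\Big\|\Big(\sum_k\|H_k\|_{L^r}^r\Big)^{1/r}\Big\|_p\le\Big(\int_J\|(H_k(t))_k\|^r_{L^p(\ell^2)}\,dt\Big)^{1/r}\lesssim2^{-\sigma|a|}\|f\|_p .$$
In the same way we interpolate the case $s=2$ of Lemma \ref{freq} with \eqref{vv2}. The Poisson term causes no difficulty, as it depends on $t$ only through $\chi$. For every $M$ we obtain
$$\|(\widehat H_k(n))_k\|_{L^p(\ell^2)}\lesssim(1+2^{-|a|}|n|)^{-M}\|f\|_p .$$

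Apply Lemma \ref{bern} with $N=\lceil2^{(1+\delta)|a|}\rceil$. The contribution of $a$ to the left side of \eqref{short} is at most a constant times
$$\big(2^{((1+\delta)/r-\sigma)|a|}+2^{(2-\delta(M-2))|a|}\big)\|f\|_p .$$
This is summable in $a$ once $M$ is large.
\end{proof}

\subsection{The multilinear terms}

Now let $|S|\ge2$, and assume that
\begin{equation}\label{rangeS}
\al_j\le\tfrac12,\qquad 3\al<2+2\al_j,\qquad 1/q<2\al_j\qquad\text{for every }j\in S .
\end{equation}
We do not assume $q>2$ here. Some $\al_j$ is at most $\al/2$, so \eqref{rangeS} implies $\al<1$ and $p<q$.

\begin{lem}\label{single}
Under \eqref{rangeS} there is $c>0$ such that, for all $a\in\Z^S$ and $k\in\Z$,
$$\big\|\,\|\L^a_{S,k,t}(F)\|_{\V_q(t\in[1,2])}\big\|_p\lesssim2^{-c|a|}\prod_{i\in S}\|F_i\|_{p_i}.$$
\end{lem}

\begin{proof}
We may take $k=0$ and $\|F_i\|_{p_i}=1$. Choose $j\in S$ for which $a_j$ is largest, and set
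$$R=\max(1,2^{a_j}),\qquad g_i=\wt Q_{i,-a_i}F_i,\qquad H(t)=\chi(t)^{|S|}C_{S,t}(g).$$

\emph{Step 1: a mixed norm estimate.} Let
$$s=\frac{1-\al_j}{\al-\al_j}>1,\qquad r_i=\frac{p_i}s\quad(i\in S\setminus\{j\}).$$
Then $\sum_{i\ne j}1/r_i=1-\al_j$. The inequality $3\al<2+2\al_j$ is equivalent to $3/s-2<\al_j/(1-\al_j)$. We can therefore choose $v$ with
$$\max\Big(0,\frac3s-2\Big)<\frac1v<\frac{\al_j}{1-\al_j}\le1 .$$
By \eqref{cond} and H\"older's inequality on $G$, we have the pointwise bound
$$|C_{S,t}(g)|\lesssim\big(\E|(B_{j,t}-A_{j,t})g_j|^{p_j}\big)^{1/p_j}\prod_{i\ne j}\big(A_{i,t}|g_i|^{r_i}\big)^{1/r_i}.$$

Since $p_j\ge2$, we have $\gamma(p_j)=2\al_j$. By Lemma \ref{decay}, the first factor has norm $O(R^{-\sigma})$ in $L^{p_j}(X;L^{p_j}(J))$ for every $0<\sigma<2\al_j$. By Lemma \ref{mixed}, applied to $|g_i|^{r_i}\in L^s$, the factor with index $i$ has norm $O(1)$ in $L^{p_i}(X;L^{vr_i}(J))$. Define $\rho$ by
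$$\frac1\rho=\max\Big(\al_j+\frac{1-\al_j}v,\ \frac1q\Big),\qquad\text{so that}\qquad\frac1\rho<2\al_j ,$$
and fix $\sigma\in(1/\rho,2\al_j)$. H\"older's inequality in $t$ and in $x$ gives
$$\|H\|_{L^p(L^\rho)}\lesssim R^{-\sigma}.$$

On the other hand, $\|H\|_{L^p(L^1)}\lesssim2^{-c|a|}$ by \eqref{d2} and Minkowski's inequality. Let $1/r=(1-\eta)/\rho+\eta$, where $\eta>0$ is so small that $\sigma(1-\eta)\ge1/r$. Then $1\le r\le q$. Combining the last two bounds by H\"older's inequality, we obtain
\begin{equation}\label{Lr}
\|H\|_{L^p(L^r)}\lesssim R^{-1/r}2^{-\delta|a|},\qquad\delta=c\eta>0 .
\end{equation}

\emph{Step 2: high frequencies in $t$.} We can write $H=\E\prod_{i\in S}\phi_i$, where
$$\phi_i(t)=\chi(t)\big(g_i\circ T_i^{tY_i}-A_{i,t}g_i\big).$$
Since $2^{a_i}\le R$ for every $i$, Lemma \ref{freq} gives
$$\|\widehat\phi_i(n)\|_{L^{p_i}(X\times G)}\lesssim(1+|n|/R)^{-M}.$$
In particular the Fourier series of $\phi_i$ converges absolutely at almost every point of $X\times G$. Multiplying these series and using H\"older's inequality, we get for $M\ge3$
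\begin{equation}\label{tail}
\|\widehat H(n)\|_p\lesssim\sum_{\sum_in_i=n}\ \prod_{i\in S}(1+|n_i|/R)^{-M}\lesssim R^m(1+|n|/R)^{-M}.
\end{equation}

\emph{Step 3: conclusion.} Apply Lemma \ref{bern} with $N=\lceil R2^{\delta|a|/2}\rceil$. By \eqref{Lr} and \eqref{tail},
$$\big\|\,\|H\|_{\V_r}\big\|_p\lesssim2^{-\delta|a|/2}+R^{m+2}2^{-\delta(M-2)|a|/2}.$$
Since $R\le2^{|a|}$, the second term is at most $2^{-|a|}$ when $M$ is large. This proves the lemma, because $r\le q$ and $\chi=1$ on $[1,2]$.
\end{proof}

\begin{prop}\label{multi}
If $|S|\ge2$ and \eqref{rangeS} holds, then \eqref{short} holds.
\end{prop}

\begin{proof}
Since $p<q$, we may replace the $\ell^q$ norm in $k$ by the larger $\ell^p$ norm. We then use \eqref{dec}, Lemma \ref{single} and H\"older's inequality in $k$. This bounds the left side of \eqref{short} by a constant times
$$\sum_{a\in\Z^S}2^{-c|a|}\Big(\sum_k\prod_{j\in S}\|Q_{j,k-a_j}f_j\|_{p_j}^p\Big)^{1/p}
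\lesssim\prod_{j\in S}\Big(\sum_n\|Q_{j,n}f_j\|_{p_j}^{p_j}\Big)^{1/p_j}.$$
As $p_j\ge2$, the $j$th factor is at most $\|(Q_{j,n}f_j)_n\|_{L^{p_j}(\ell^2)}$, and Lemma \ref{semi} applies.
\end{proof}

\section{Concluding the proofs, and two counterexamples}\label{S5}

\begin{proof}[Proof of Theorems \ref{main} and \ref{erg}]
By \eqref{expand}, the submultiplicativity of the $\V_q$ norm and H\"older's inequality, parts (i) and (ii) follow from the corresponding bounds for each $A_{j,t}f_j$ and for each $C_{S,t}(f)$ with $|S|\ge2$.

(i) Condition \eqref{range} implies \eqref{rangeS} for every such $S$. So $C_{S,t}(f)$ is controlled by Proposition \ref{multi} and \eqref{blocks}. For the linear terms write
$$A_{j,t}f_j=P_{j,2^k}f_j+\L_{\{j\},k,2^{-k}t}f_j,\qquad 2^k\le t<2^{k+1}.$$
The first summand is controlled by Lemma \ref{semi}, and the second by Proposition \ref{lin} and \eqref{blocks}.

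(ii) The $\V_q$ norm of a sequence is at most three times its $\ell^q$ norm. So the same argument works with Proposition \ref{longq}.

(iii) Choose $\beta<1/2$ with $1/p_j\le\beta$ for all $j$ and $1/p\le2\beta$. The vector with coordinates $v_j=1/(\beta p_j)$ lies in the polytope $\{v\in[0,1]^m:\sum_jv_j\le2\}$. The vertices of this polytope are the indicators of the sets $S$ with $|S|\le2$. Hence there are weights $w_S\ge0$ with $\sum_Sw_S=1$ and $v_j=\sum_{S\ni j}w_S$. Put $h_j=|f_j|^{1/v_j}\in L^{1/\beta}$. H\"older's inequality on $G$ gives
$$|A_{\{1,\dots,m\},t}(f)|\le\prod_{|S|\le2}A_{S,t}(h)^{w_S}.$$
For $1\le|S|\le2$, the proof of (i) applies to $A_{S,t}$ with all exponents equal to $1/\beta$ and with a large $q$. It yields
$$\big\|\sup_tA_{S,t}(h)\big\|_{1/(|S|\beta)}\lesssim\prod_{j\in S}\|h_j\|_{1/\beta}.$$
Since $\sum_Sw_S|S|\beta=1/p$ and $\|h_j\|_{1/\beta}^{v_j}=\|f_j\|_{p_j}$, H\"older's inequality on $X$ completes the proof.
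\end{proof}

The following examples have $m=2$ and use translations on $\R^d$. The first exploits the familiar interaction between quadratic phases and three-term progressions.

\begin{prop}\label{ex}
\begin{enumerate}
\item[\rm(i)] Fix finite exponents $p_1,p_2,q\ge1$. The supremum, over all centrally symmetric convex bodies $G\subset\R^{2d}$, of the best constant in Theorem \ref{main}\,{\rm(i)} is at least $cd^{1/q}$ for large $d$.
\item[\rm(ii)] There is $r_0>1$ such that, for every even $d$, there are a body $G\subset\R^{2d}$ symmetric in each variable and a function $f\ne0$ with
$$\|\A_1^G(f,f)\|_{r/2}\ge(5/4)^{d/2}\|f\|_r^2,\qquad1\le r\le r_0 .$$
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $G_\delta=\{|y_1|<1,\ |y_1+y_2|<\delta\}$, let $\lambda=d/32$, and let $f(x)=e^{i\lambda|x|^2}\mathbf 1_{\{|x|<L\}}$. Let $U$ be uniform in the unit ball of $\R^d$. For $|x|<L-2$ and $1\le t\le2$,
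$$\lim_{\delta\to0}\A_t^{G_\delta}(f,f)(x)=e^{2i\lambda|x|^2}\,\E e^{2i\lambda t^2|U|^2}.$$
Since $\E(1-|U|^2)=2/(d+2)$, the last expectation is within $1/2$ of $e^{2i\lambda t^2}$. As $t$ runs through $[1,2]$, it therefore makes at least $\lfloor6\lambda/\pi\rfloor$ consecutive increments of modulus at least $1$. Apply Fatou's lemma as $\delta\to0$, and then let $L\to\infty$.

(ii) First take $d=2$, write $y_j=(u_j,v_j)$, and let
$$G_0=\{\max(|u_1|,|u_2|)+|v_1|+|v_2|<1\}.$$
The density of $(u_1,u_2)$ is $\varrho=\frac32(1-\max(|u_1|,|u_2|))_+^2$. For $f=\mathbf 1_{[0,\varepsilon]\times[-L,L]}$,
$$\frac{\|\A_1^{G_0}(f,f)\|_{1/2}}{\|f\|_1^2}\longrightarrow\Big(\int_\R\varrho(u,u)^{1/2}\,du\Big)^2=\frac32$$
as $\varepsilon\to0$ and $L\to\infty$. Fix $\varepsilon$ and $L$ for which the ratio exceeds $5/4$. By continuity in $r$, we have $\|\A_1^{G_0}(f,f)\|_{r/2}\ge\frac54\|f\|_r^2$ for $r$ near $1$. Now take the product of $d/2$ copies of $G_0$ and the corresponding tensor power of $f$.
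\end{proof}

\section{Bounds for the covariance}\label{S6}

Let $m=2$ and let $\mathbf C_t(f_1,f_2)=\A_t^G(f_1,f_2)-A_{1,t}f_1\cdot A_{2,t}f_2$. This is the part of the average that arises because $G$ is not a product. Lemma \ref{semi} imposes the condition $q>2$ only on the product term, and the covariance satisfies better estimates.

\begin{thm}\label{cov}
Let $\kappa(G)\ge\kappa$, $2\le p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2$. Then, with constants as in Theorem \ref{main},
$$\Big\|\Big(\sum_{k\in\Z}|\mathbf C_{2^k}(f_1,f_2)|^p\Big)^{1/p}\Big\|_p\le C\|f_1\|_{p_1}\|f_2\|_{p_2}.$$
If moreover $p>1$ and $q>\max(p_1,p_2)/2$, then
$$\|V_q(\mathbf C_t(f_1,f_2):t>0)\|_p\le C\|f_1\|_{p_1}\|f_2\|_{p_2}.$$
\end{thm}

\begin{proof}
For the first estimate, sum \eqref{lpiece} over $a$, noting that $\vartheta=1$. The second follows from Proposition \ref{multi} and \eqref{blocks}.
\end{proof}

In particular, the dyadic covariances of two $L^2$ functions are absolutely summable almost everywhere. When $p_1$ and $p_2$ are close to $2$, the variation exponent over all radii can be taken close to $1$.

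\section{Applications}\label{S7}

\subsection{Bodies symmetric in each variable}

Theorem \ref{main} applies with $\kappa=1$ to every unconditional body. It also applies with $\kappa=1$ to the unit ball of every unitarily invariant matrix norm, if the columns are divided into $m$ equal blocks. Indeed, changing the sign of a block is right multiplication by an orthogonal matrix.

A further example comes from an arbitrary symmetric convex body $K\subset\R^d$. The body $\{(u+v,u-v):u,v\in K\}$ is symmetric in each variable, and this gives the following result.

\begin{cor}
Let $2\le p_1,p_2\le4$, $1/p=1/p_1+1/p_2<1$ and $q>2$. Then
$$\Big\|V_q\Big(\frac1{|K|^2}\int_K\int_Kf_1(\cdot+tu+tv)f_2(\cdot+tu-tv)\,du\,dv:t>0\Big)\Big\|_p\le C\|f_1\|_{p_1}\|f_2\|_{p_2},$$
where $C$ depends only on $p_1$, $p_2$ and $q$.
\end{cor}

\subsection{Averaging operators of Demeter--Tao--Thiele}

Let $\Lambda=(\lambda_{ij})$ be a nonsingular real $2\times2$ matrix with rows $\lambda_1,\lambda_2$. Let $U_1,U_2$ be independent and uniform in the Euclidean unit ball of $\R^d$. The averages
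$$M_{\Lambda,t}(f_1,f_2)(x)=\E\prod_{j=1}^2f_j\big(x+t\lambda_{j1}U_1+t\lambda_{j2}U_2\big)$$
are higher dimensional versions of a special case of the operators in \cite{DTT}. Their variation was bounded for each fixed $d$ in \cite{DHW}.

\begin{cor}
Let $d\ge2$. Theorem \ref{main} holds for $M_{\Lambda,t}$ with constants depending only on the exponents and on a lower bound for $\tau=|\det\Lambda|/(|\lambda_1||\lambda_2|)$.
\end{cor}

\begin{proof}
Put $Y_j=\lambda_{j1}U_1+\lambda_{j2}U_2$. The pair $(Y_1,Y_2)$ is uniform in a convex body $G$ that is invariant under the diagonal action of $O(d)$. Hence the quotient in \eqref{kappa} does not depend on $\theta$, and $\E(Y_1\mid Y_2)$ is parallel to $Y_2$. We have $Y_1\wedge Y_2=(\det\Lambda)\,U_1\wedge U_2$ and $|Y_2|^2\le2|\lambda_2|^2$. Therefore
$$\E|Y_1-\E(Y_1\mid Y_2)|^2\ge\E\frac{|Y_1\wedge Y_2|^2}{|Y_2|^2}\ge\frac{(\det\Lambda)^2}{2|\lambda_2|^2}\Big(1-\frac1d\Big)\Big(\frac d{d+2}\Big)^2 .$$
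Also $\E|Y_1|^2=|\lambda_1|^2d/(d+2)$. The same estimates hold with the indices exchanged, so
$$\kappa(G)^2\ge\frac{\tau^2(d-1)}{2(d+2)}\ge\frac{\tau^2}8 .$$
Now apply Theorem \ref{main}.
\end{proof}

\subsection{Ergodic averaging operators}

Let $N_\lambda(x)$ be the supremum of the lengths $n$ of sequences $t_0<\dots<t_n$ along which every increment of the averages in Theorem \ref{erg} at $x$ has modulus at least $\lambda$. Since $\lambda N_\lambda^{1/q}\le V_q$, Chebyshev's inequality gives the following bound.

\begin{cor}
Under the hypotheses of Theorem \ref{main}\,{\rm(i)}, for all actions $T_1,\dots,T_m$ as in Theorem \ref{erg},
$$\nu\{N_\lambda\ge n\}\le C\lambda^{-p}n^{-p/q}\prod_j\|f_j\|_{p_j}^p,\qquad\lambda>0,\ n\ge1 .$$
The constant depends only on $m$, $\kappa$ and the exponents.
\end{cor}

\end{document}
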